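\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\lX}{\langle X\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sm}{\mathsf m}
\newcommand{\sT}{\mathsf T}
\newcommand{\fr}{\mathfrak r}
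\newcommand{\fe}{\mathfrak e}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[NLS, ZK and KP limits for VPL system]{NLS, ZK and KP limits for the Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov-Poisson-Landau system is the basic kinetic model for ions in a collisional plasma, while small ion-acoustic waves are traditionally described by nonlinear dispersive equations. Duan, Yang and Yu connected the two descriptions for the Korteweg-de Vries equation, and asked whether the nonlinear Schr\"odinger (NLS), Zakharov-Kuznetsov (ZK) and Kadomtsev-Petviashvili (KP) equations can be reached as well. We give an affirmative answer for all three, with Coulomb collisions. Let $\de$ be the amplitude and $\eps$ the Knudsen number. If $\eps=o(\de^2)$, well-prepared wave packets with any carrier wave number and any Schwartz envelope follow the cubic NLS equation up to time $\tau\de^{-2}$, for arbitrary $\tau$. If $\eps=o(\de^{1/2})$, long waves follow the ZK equation in a magnetized plasma and the KP-II equation in an unmagnetized one. No lower bound on $\eps$ is imposed. Both thresholds are sharp: at the critical scalings we obtain the damped NLS, ZK-Burgers and KP-Burgers equations. The NLS limit takes place far beyond the hyperbolic time scale. Its proof combines a kinetic energy estimate, uniform in $\eps$, with a normal form truncated at frequency $\eps^{-1/2}$ and a local decay estimate for the resonant modes.
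\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Ions which collide with each other and are screened by Boltzmann electrons obey the Vlasov-Poisson-Landau (VPL) system
\begin{equation}\label{VPL}
\left\{\begin{aligned}
&\sT_\phi F:=\pa_tF+v\cdot\nabla F+(-\nabla\phi+b\,v\times e_1)\cdot\nabla_vF=\frac1\eps Q(F,F),\\
&-\Delta\phi=\rho-e^\phi,\qquad \rho=\int_{\R^3}F\,dv .
\end{aligned}\right.
\end{equation}
Here $F(t,x,v)\ge0$, $x\in\R^d$ with $d\le3$, and $v\in\R^3$. The operators $\nabla$ and $\Delta$ act on $x$, and $\nabla$ is completed by zeros if $d<3$. The Knudsen number is $\eps>0$, and $b\in\{0,1\}$ indicates the presence of a constant magnetic field. The collision operator is the Landau operator with Coulomb interaction,
\[
Q(F_1,F_2)=\nabla_v\cdot\{(\Phi*F_1)\nabla_vF_2-(\Phi*\nabla_vF_1)F_2\},\qquad
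\Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]

Duan, Yang and Yu \cite{DYY} derived the Korteweg-de Vries (KdV) equation from \eqref{VPL} for waves of amplitude $\de$, when $\de^{5/2}\lesssim\eps\le\de^{3/2}$. They presented this as the first step towards the question whether the classical dispersive models of plasma physics, namely KdV, ZK, KP and NLS, are all limits of the VPL system. This paper settles the three remaining cases.

In the fluid limit, small ion-acoustic waves have the dispersion relation
\[
\omega(k)=k\sfc(k),\qquad \sfc(k)=\sqrt{\tfrac53+K(k)},\qquad K(k)=\frac1{1+k^2},\qquad A:=\sfc(0)=\sqrt{\tfrac83}.
\]
Fix a carrier wave number $k_0>0$ and put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$, $K_j=K(jk_0)$, $\sfc_1=\sfc(k_0)$. Note that $0<c_g<A$. A wave packet is a function
\begin{equation}\label{packet}
\psi=a(T,X)e^{i\Theta},\qquad T=\de^2t,\quad X=\de(x-c_gt),\quad \Theta=k_0x-\omega_0t .
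\end{equation}
Its envelope will solve the NLS equation, with a damping parameter $\nu\ge0$:
\begin{equation}\label{NLS}
i\pa_Ta+\tfrac12\omega''(k_0)\pa_X^2a-\gamma_1|a|^2a+i\nu\gamma_2a=0 .
\end{equation}
With $\Gamma_0=\sfc_1^2+2\sfc_1c_g-\frac59-K_1^2$ and $\Gamma_2=3\sfc_1^2-\frac59-K_1^2K_2$, the coefficients are
\begin{align*}
\gamma_1&=\frac{k_0}{2\sfc_1}\Big\{\frac{\Gamma_2^2}{2(K_1-K_2)}-\frac{\Gamma_0^2}{A^2-c_g^2}-6\sfc_1^2+\frac{10}{27}+\frac{K_1^4(1+K_2)}2\Big\},&
\gamma_2&=k_0^2\Big(\frac{2\mu_*}3+\frac{2\kappa_*}{9\sfc_1^2}\Big).
\end{align*}
The viscosity $\mu_*>0$ and the heat conductivity $\kappa_*>0$ are defined in \eqref{transport} below.

Long waves have a profile $n(T,y)$, where $y=(y_1,y_\perp)\in\R^d$ and $d\in\{2,3\}$. The symbols $\pa_1,\nabla_\perp,\Delta_\perp,\Delta_y$ refer to $y$. The ZK and KP-II equations, again with a parameter $\nu\ge0$, read
\begin{align}
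2A\pa_Tn+\tfrac{58}9n\pa_1n+\pa_1^3n+\tfrac{73}9\pa_1\Delta_\perp n&=\nu\Big\{A\mu_*\big(\Delta_y+\tfrac13\pa_1^2\big)+\frac{4\kappa_*}{9A}\Delta_y\Big\}n,\label{ZK}\\
2A\pa_Tn+\tfrac{58}9n\pa_1n+\pa_1^3n+\tfrac83\pa_1^{-1}\Delta_\perp n&=\nu\Big\{\frac{4A\mu_*}3+\frac{4\kappa_*}{9A}\Big\}\pa_1^2n .\label{KP}
\end{align}
A \emph{smooth solution} on $[0,\tau]$ is a solution in $C([0,\tau];H^\infty)$. For \eqref{KP} we also require $\pa_1^{-1}\nabla_\perp n\in C([0,\tau];H^\infty)$, which by Duhamel's formula is only a condition on the datum. Smooth solutions exist locally by the energy method. For $\nu=0$ they are global for \eqref{ZK}, see \cite{MP}, and for \eqref{KP} with $d=2$, see \cite{Bo}. For \eqref{NLS} one has $\|a(T)\|_{L^2}=e^{-\nu\gamma_2T}\|a(0)\|_{L^2}$. Hence the $L^2$ theory \cite{Ts} and persistence of regularity and decay give global Schwartz solutions for Schwartz data, with bounds which are locally uniform in $(T,\nu)$.

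Given $\tau,\nu_0>0$, we work on the time interval $[0,t_*]$ in one of the following regimes. The number $\lambda$ is chosen so that $|\nabla f|\le\lambda|\nabla_yf|$.
\begin{equation}\label{regimes}
\begin{array}{c|c|c|c|c|c|c}
&d&b&y&\lambda&t_*&\text{Knudsen number}\\ \hline
\text{NLS}&1&0&x&1&\tau\de^{-2}&0<\eps\le\nu_0\de^2\\
\text{ZK}&2,3&1&\de^{1/2}x&\de^{1/2}&\tau\de^{-3/2}&0<\eps\le\nu_0\de^{1/2}\\
\text{KP}&2,3&0&(\de^{1/2}x_1,\de x_\perp)&\de^{1/2}&\tau\de^{-3/2}&0<\eps\le\nu_0\de^{1/2}
\end{array}
\end{equation}

\subsection{Macro-micro decomposition}
We use the decomposition of Liu, Yang and Yu \cite{LYY}. For $U=(\rho,u,\theta)\in\R^5$ let
\[
M_U=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big),\qquad U_*=(1,0,1),\qquad \mu=M_{U_*}.
\]
A function of $v$ is \emph{microscopic} if its integrals against $1,v,|v|^2$ vanish. We write $F=M+G$ with $M=M_U$ and $G$ microscopic. For $Y=(Y^\rho,Y^u,Y^\theta)\in\R^5$ and $h=h(v)$ set
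\[
\ell_U[Y]=\frac{Y^\rho}\rho+\frac{Y^u\cdot(v-u)}\theta+\frac{Y^\theta}{2\theta}\Big(\frac{|v-u|^2}\theta-3\Big),\qquad
\sm_Uh=\int\Big(1,\frac{v-u}\rho,\frac{|v-u|^2-3\theta}{3\rho}\Big)h\,dv .
\]
Then $M\ell_U[Y]$ is the derivative of $M_U$ in the direction $Y$. The macroscopic and microscopic projections are $P_0h=M\ell_U[\sm_Uh]$ and $P_1=I-P_0$. Let $L_Mh=Q(M,h)+Q(h,M)$ and $L=L_\mu$. With $\hat A=\frac12v_1(|v|^2-5)$, the transport coefficients are
\begin{equation}\label{transport}
\mu_*=-\int v_1v_2L^{-1}(v_1v_2\mu)\,dv,\qquad \kappa_*=-\int\hat AL^{-1}(\hat A\mu)\,dv .
\end{equation}

\subsection{Notation, weight, norm and energy functional}
Spatial norms are taken in the variable $y$ of \eqref{regimes}. Thus $\pa^\alpha=\pa_y^\alpha$, $\|\cdot\|_m$ is the norm of $H^m_y$, $\|\cdot\|=\|\cdot\|_0$, and $(\cdot,\cdot)$ is the Hermitian product of $L^2_y$. Repeated spatial indices are summed. The constants $c,C$ may depend on $\tau,\nu_0,k_0$ and the limiting profile, but never on $\de$ or $\eps$.

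For $\xi\in\R^3$ let $[\xi]=|\xi|+|v\times\xi|$. A weight $w(v)>0$ is \emph{admissible} if $[\nabla_v\log w]\le C\lv$. We put
\begin{gather*}
|h|_w^2=\int h^2w\,dv,\qquad |h|_{\sigma,w}^2=\int\big(\lv^{-3}[\nabla_vh]^2+\lv^{-1}h^2\big)w\,dv,\\
|h|_{*,w}=\sup_{|h'|_{\sigma,w}\le1}\int hh'w\,dv,\qquad |h|_\circ^2=\int h^2e^{|v|^2/16}dv .
\end{gather*}
Up to constants, the first three norms increase with the admissible weight $w$. We use the weights
\[
w_M=\frac\theta M,\qquad w_{q,j}=\lv^{-4j}e^{q\lv^2},\qquad w_q=w_{q,0},\qquad q(t)=\frac34-\frac t{8t_*}.
\]
Let $\|h\|_{m,q}^2=\sum_{|\alpha|\le m}\int|\pa^\alpha h|^2_{w_{q,|\alpha|}}dy$, and define $\|h\|_{m,\sigma,q}$, $\|h\|_{m,*,q}$ and $\|h\|_{m,\circ}$ from the other three norms in the same way.

We shall compare $(U,\phi,G)$ with an approximate solution $(\bar U,\bar\phi,\bar G)$. Set
\[
V=(\tilde\rho,\tilde u,\tilde\theta)=U-\bar U,\qquad \tilde\phi=\phi-\bar\phi,\qquad g=G-\bar G,\qquad \varphi_\alpha=(e^\phi-\Delta)^{-1}\pa^\alpha\tilde\rho .
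\]
With $\bS=\operatorname{diag}(\frac\theta\rho,\rho,\rho,\rho,\frac{3\rho}{2\theta})$ and a small constant $\kappa_0>0$, the energy and the dissipation rate are
\begin{align}
\cE&=\frac12\sum_{|\alpha|\le3}\Big\{(\bS\pa^\alpha V,\pa^\alpha V)+(\varphi_\alpha,\pa^\alpha\tilde\rho)+\int|\pa^\alpha g|_{w_M}^2dy\Big\}+\kappa_0\|g\|_{2,q(t)}^2,\label{defE}\\
\cD&=\cD_1+\frac1\eps\|g\|^2_{2,\sigma,q(t)},\qquad \cD_1=\frac1\eps\sum_{|\alpha|\le3}\int|\pa^\alpha g|^2_{\sigma,w_M}dy .\notag
\end{align}
By a solution of \eqref{VPL} we mean a distributional solution with $\phi\in H^3$ such that $F-\mu$ is continuous in time for $\|\cdot\|_{3,1/2}$ and square integrable in time for $\|\cdot\|_{3,\sigma,1/2}$.

\subsection{Main results}
Let $\mathbf r=(1,\sfc_1e_1,\frac23)$. Given an envelope $a$ and the packet $\psi$ in \eqref{packet}, put $M^\de[a]=M_{U_*+2\de(\re\psi)\mathbf r}$ and
\[
\operatorname{Err}[a]=\sup_{0\le t\le t_*}\Big\{\Big\|\frac{F-M^\de[a]}{\sqrt\mu}\Big\|_{L^\infty_xL^2_v}+\de^{\frac12}\Big\|\frac{F-M^\de[a]}{\sqrt\mu}\Big\|_{L^2_xL^2_v}+\|\phi-2\de K_1\re\psi\|_{L^\infty}\Big\}.
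\]
In each of these three terms the wave itself has size $\de$.

\begin{theorem}[NLS limit]\label{thmNLS}
Let $k_0,\tau,\nu_0>0$, let $a_0\ne0$ be a Schwartz function, and let $a^\nu$ solve \eqref{NLS} with $a^\nu(0)=a_0$. There are $\de_0,C>0$ such that for all
\[
0<\de\le\de_0,\qquad 0<\eps\le\nu_0\de^2
\]
there is a datum $F_0^{\de,\eps}\ge0$ with the following property. For every $F_0\ge0$ with
\begin{equation}\label{dataNLS}
\|F_0-F_0^{\de,\eps}\|_{3,3/4}\le\de^{7/2},
\end{equation}
the system \eqref{VPL} with $d=1$, $b=0$ has a unique solution $F\ge0$ on $[0,\tau\de^{-2}]$, and
\begin{equation}\label{errNLS}
\operatorname{Err}[a^\nu]\le C\de^2\qquad\text{for }\nu=\eps/\de^2 .
\end{equation}
For the solution $a^0$ of the undamped NLS equation,
\begin{equation}\label{sharpNLS}
C^{-1}\frac\eps{\de^2}-C\de\le\frac{\operatorname{Err}[a^0]}\de\le C\Big(\frac\eps{\de^2}+\de\Big).
\end{equation}
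In particular, in this range the NLS approximation is valid if and only if $\eps=o(\de^2)$.
\end{theorem}

\begin{theorem}[ZK and KP limits]\label{thmLW}
Consider the regime ZK, respectively KP, in \eqref{regimes}. Let $\nu\ge0$ and let $n$ be a smooth solution of \eqref{ZK}, respectively \eqref{KP}, on $[0,\tau]$. Put
\[
n^\de=n(\de^{3/2}t,\,y_1-A\de^{1/2}t,\,y_\perp),\qquad M^\de=M_{U_*+\de n^\de(1,Ae_1,2/3)} .
\]
Suppose that $\eps=\eps(\de)>0$ and the data $F_0=F_0^\de\ge0$ satisfy, as $\de\to0$,
\[
\eps/\de^{1/2}\to\nu,\qquad \eta_\de:=\|F_0-M^\de(0)\|_{3,3/4}=o(\de).
\]
Then, for small $\de$, \eqref{VPL} has a unique solution $F\ge0$ on $[0,\tau\de^{-3/2}]$, and
\begin{equation}\label{errLW}
\sup_{0\le t\le\tau\de^{-3/2}}\Big\{\Big\|\frac{F-M^\de}{\sqrt\mu}\Big\|_{H^2_yL^2_v}+\|\phi-\de n^\de\|_3\Big\}=o(\de).
\end{equation}
In the regime ZK with $\nu=0$, the left side is at most $C(\eta_\de+\de^{3/2}+\eps\de^{1/2})$.
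\end{theorem}

\begin{remark}
The condition $\eps=o(\de^{1/2})$ for the inviscid ZK and KP-II equations is sharp. They conserve $\|n\|_{L^2}$, whereas for $\eps=\nu\de^{1/2}$ with $\nu>0$ the limit has a strictly decreasing $L^2$ norm. In Theorem \ref{thmLW} one may simply take $F_0=M^\de(0)$.
\end{remark}

\begin{remark}
Both signs of the NLS equation occur. For small $k_0$ one has $\omega''(k_0)<0$ and $\gamma_1<0$, which is the defocusing case. For $k_0=1$ one has $\omega''(k_0)<0<\gamma_1$, which is the focusing case. So Theorem \ref{thmNLS} yields kinetic solutions which follow envelope solitons through their interactions. Its data are well prepared: $F_0^{\de,\eps}$ contains the harmonics, the mean flow and the microscopic correction carried by the packet. We make no claim for the uncorrected datum $M^\de[a_0]$.
\end{remark}

\subsection{Relevant literature}
For the Euler-Poisson system, the KdV limit is due to Guo and Pu \cite{GP}, the ZK limit to Lannes, Linares and Saut \cite{LLS} and Pu \cite{Pu}, and the KP-II limit to Pu \cite{Pu}. The NLS equation for ion-acoustic waves was obtained formally in \cite{SI,KS}. Liu and Pu justified it for the isothermal Euler-Poisson system \cite{LP}, and recently for the non-isentropic one \cite{LP2}; see \cite{LLP} for two counter-propagating packets. These papers are the closest to Theorem \ref{thmNLS}. They concern inviscid fluids, and use two successive normal forms with a weight at low frequency, as in \cite{DSW}.

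At the kinetic level, Han-Kwan \cite{HK} obtained KdV, ZK and KP-II from the collisionless Vlasov-Poisson system in a cold ion limit, by a modulated energy method. With collisions, KdV was derived in \cite{DYY}, and in a weakly collisional cold ion regime by Duan, Li, Yang and Yang \cite{DLYY}. We know of no earlier derivation of the NLS, ZK or KP equation from a collisional kinetic equation.

The Euler-Poisson limit of the Vlasov-Poisson-Boltzmann system is known on long time intervals \cite{GJ,LW,YZW}. Those results rest on the decay of small three-dimensional irrotational flows. A one-dimensional packet does not decay on the NLS time scale, and $\int_0^{t_*}\|\pa_xU\|_{L^\infty}dt$ is of order $\de^{-1}$. The usual stability estimates then lose a factor $e^{C/\de}$.

\subsection{Ideas of the proof}
The first ingredient is an energy inequality common to the three regimes, Proposition \ref{propE}. With the weight $\theta/M$, the top order coupling between the fluid and microscopic parts cancels exactly. Hence no fluid dissipation is needed, and $\eps$ may be arbitrarily small. Large velocities are controlled by a second, global weight, an idea which goes back to Caflisch \cite{Ca}. Its dependence on the number of derivatives is taken from Guo \cite{G12}, and its dependence on time from Duan, Yang and Zhao \cite{DYZ}. As in \cite{DYY}, we subtract a microscopic correction $\bar G$. What remains is an explicit quadratic form $\cQ$ in the \emph{fluid} perturbation, of size $\lambda\de\cE$. This suffices for ZK and KP.

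For NLS we must gain another factor $\de$ in $\cQ$. The second ingredient is a normal form \cite{Sh}, in the modified energy version of \cite{HITW}. Its time derivative would meet one derivative too many of the microscopic fluxes. We therefore truncate it at frequency $\eps^{-1/2}$. Below this frequency the fluxes are absorbed by $\cD$. Above it, a compensating functional in the spirit of \cite{SK} damps the fluid variables at a rate of order one.

The third ingredient treats the resonances. Besides those with long waves, there is a reflection of the packet by entropy fluctuations of wave number $2k_0$. Every resonance involves a mode with two properties: its quadratic forcing is transparent in the sense of \cite{JMR}, and its group velocity differs from $c_g$. We give these modes the weight $\de^{-1/2}$ and use a bounded monotone weight which moves with the packet, as in \cite{Ka,Al}. The resulting local decay absorbs the cubic errors, so a second normal form is not needed. Finally, a damped packet leaves tails of length $\de^{-2}$. We build them into an approximate solution of arbitrarily high order.

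Section \ref{s2} reformulates the system, and Section \ref{s3} contains the basic estimates. Approximate solutions are constructed in Section \ref{s4}. Sections \ref{s5} and \ref{s6} give the a priori estimates, and Section \ref{s7} completes the proofs.

\section{Reformulated system}\label{s2}

\subsection{Macroscopic-microscopic equations}
The force term in \eqref{VPL} maps $M$ into the range of $P_0$, and it preserves microscopic functions. Applying $\sm_U$ and $P_1$ to \eqref{VPL} therefore gives
\begin{gather}
\pa_tU+\bA_j(U)\nabla_jU+(0,\nabla\phi-bu\times e_1,0)+\sm_U(v\cdot\nabla G)=0,\label{macro}\\
\sT_\phi G-P_0(v\cdot\nabla G)+\mathcal P_j(U)\nabla_jU-\eps^{-1}\{L_MG+Q(G,G)\}=0,\label{micro}
\end{gather}
where $\mathcal P_j(U)Y=P_1(v_jM\ell_U[Y])$ and
\begin{equation}\label{defA}
\bA_j(U)Y=u_jY+\Big(\rho Y^{u_j},\ \big(\tfrac\theta\rho Y^\rho+Y^\theta\big)e_j,\ \tfrac23\theta Y^{u_j}\Big).
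\end{equation}
Directly from the definitions, the matrices $\bS\bA_j$ are symmetric and
\begin{equation}\label{dual}
\bS Y\cdot\sm_Uh=\theta\int\ell_U[Y]\,h\,dv .
\end{equation}

Let $\cK=(1-\Delta)^{-1}$. The operators $\cK$ and $\nabla\cK$ have norm at most one on $H^m_y$, and so does $\cK$ on $L^\infty$. Write the Poisson equation as $\phi=\cK(\rho-1)-\cK(e^\phi-1-\phi)$. If $\|\rho-1\|_3$ is small, it has a small solution by contraction, which is unique by monotonicity. Two such solutions satisfy
\begin{equation}\label{poisson}
\|\phi-\phi'\|_3+\|\nabla(\phi-\phi')\|_3\le C\|\rho-\rho'\|_3 .
\end{equation}
By a Neumann series, $(e^\phi-\Delta)^{-1}$ is uniformly bounded on $L^2$, $H^1_y$ and $L^\infty$, and $\nabla(e^\phi-\Delta)^{-1}$ is uniformly bounded on $L^2$.

\subsection{Perturbation equations}
An \emph{approximate solution} is a triple $(\bar U,\bar\phi,\bar G)$, of class $C^1$ in $t\in[0,t_*]$ and smooth in $y$, such that $\bar\rho=e^{\bar\phi}-\Delta\bar\phi$, $\bar G$ is microscopic, and, for $|\alpha|\le4$,
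\begin{equation}\label{H}
|\pa^\alpha(\bar U-U_*,\bar\phi)|+(\eps\lambda)^{-1}|\pa^\alpha\bar G|_{\sigma,w_{9/10}}\quad\text{is $O(\de)$ in $L^\infty_y$ and $O(\de^{1/2})$ in $L^2_y$.}
\end{equation}
Its \emph{residuals} $R$ and $\fr$ are the left sides of \eqref{macro} and \eqref{micro} evaluated at $(\bar U,\bar\phi,\bar G)$. We write $\bar M$ and $\bar P_0$ for the Maxwellian and the projection at $\bar U$. Subtraction gives
\begin{multline}\label{eqV}
\pa_tV+\bA_j(U)\nabla_jV+(0,\nabla\tilde\phi-b\tilde u\times e_1,0)+\sm_U(v\cdot\nabla g)\\
=-(\bA_j(U)-\bA_j(\bar U))\nabla_j\bar U-(\sm_U-\sm_{\bar U})(v\cdot\nabla\bar G)-R
\end{multline}
and
\begin{equation}\label{eqg}
\sT_\phi g=\frac1\eps\{Q(F,g)+Q(g,M+\bar G)\}+P_0(v\cdot\nabla g)-\mathcal P_j(U)\nabla_jV+S_1-\fr,
\end{equation}
where
\[
S_1=\frac1\eps(L_M-L_{\bar M})\bar G+(P_0-\bar P_0)(v\cdot\nabla\bar G)+\nabla\tilde\phi\cdot\nabla_v\bar G-(\mathcal P_j(U)-\mathcal P_j(\bar U))\nabla_j\bar U .
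\]

\section{Basic estimates}\label{s3}
Products are estimated by Leibniz' rule and the inequality
\begin{equation}\label{prod}
\|f_1f_2\|\le C\|f_1\|_{m_1}\|f_2\|_{m_2},\qquad m_1,m_2\ge0,\quad m_1+m_2\ge2 .
\end{equation}
It also applies to functions with values in a space of functions of $v$, provided that the weight does not depend on $y$.

\subsection{Estimates on collision terms}
We quote two facts from Guo \cite{G02}. The matrix $\sigma=\Phi*\mu$ satisfies $\sigma\xi\cdot\xi\approx\lv^{-3}[\xi]^2$. The operator $L_M$ is symmetric for the weight $w_M$, and
\begin{equation}\label{coer}
-\int(L_Mh)hw_M\,dv\ge c|h|^2_{\sigma,w_M}\qquad\text{for microscopic }h .
\end{equation}
This is proved there for $M=\mu$. It extends uniformly to $U$ near $U_*$ by the substitution $v\mapsto u+\sqrt\theta v$, which changes $\lv$ and $[\xi]$ by bounded factors. The next lemma is a variant of estimates in \cite{G02,SG}; we include the short proof.

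\begin{lemma}\label{lemQ}
{\rm(i)} If $w$ is admissible, then $|Q(h_1,h_2)|_{*,w}\le C|h_1|_\circ|h_2|_{\sigma,w}$.

{\rm(ii)} Let $w=w_{q,j}$, with $0\le j\le3$ and $q$ in a compact subset of $(0,1)$. Then
\[
\int Q(\mu,h)hw\,dv\le-c|h|^2_{\sigma,w}+C\int_{|v|\le C}h^2dv .
\]

{\rm(iii)} Let $\frac12\le q<1$. If $S$ is microscopic and $|S|_{*,w_q}<\infty$, there is a unique microscopic $h=L^{-1}S$ with $Lh=S$ and $|h|_{\sigma,w_q}\le C|S|_{*,w_q}$.
\end{lemma}

\begin{proof}
(i) For $z=v-v_*$ we have $\Phi(z)\xi\cdot\xi'=|z|^{-3}(z\times\xi)\cdot(z\times\xi')$ and $|z\times\xi|\le\min\{|z|,\langle v_*\rangle\}[\xi]$. Hence
\[
|(\Phi*h_1)\xi\cdot\xi'|\le C[\xi][\xi']\int\frac{\langle v_*\rangle^2|h_1(v_*)|}{|z|\langle z\rangle^2}dv_*\le C|h_1|_\circ\lv^{-3}[\xi][\xi'].
\]
Split $\Phi*\nabla_vh_1=-2(z/|z|^3)*h_1$ into the parts $f_1$ and $f_2$ coming from $|z|\ge1$ and $|z|<1$. By the Cauchy-Schwarz and Young inequalities, $\|\lv^2f_1\|_{L^\infty}+\|\lv^3f_2\|_{L^3}\le C|h_1|_\circ$. By admissibility and Sobolev's inequality,
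\[
\|\lv^{-3/2}w^{-1/2}[\nabla_v(hw)]\|_{L^2_v}+\|\lv^{-3/2}w^{1/2}h\|_{L^6_v}\le C|h|_{\sigma,w}.
\]
Now integrate by parts in $\int Q(h_1,h_2)h_3w\,dv$ and use H\"older's inequality.

(ii) We have $Q(\mu,h)=\nabla_v\cdot\{\sigma(\nabla_vh+vh)\}$ and $\nabla_v\cdot(\sigma v)=8\pi\mu$. With $f=h\sqrt w$ and $\tilde q=q-2j\lv^{-2}$, this gives
\[
\int Q(\mu,h)hw\,dv=-\int\big\{\sigma\nabla_vf\cdot\nabla_vf+\big(\tilde q(1-\tilde q)\,\sigma v\cdot v-4\pi\mu\big)f^2\big\}dv .
\]
The coefficient of $f^2$ is at least $c\lv^{-1}$ for large $|v|$.

(iii) For $q=\frac12$, use (i), \eqref{coer} and the Lax-Milgram lemma. For larger $q$ we split the operator, as in \cite{GMM}. For large $C_1$, the operator $L'h=Q(\mu,h)-C_1\mathbf1_{|v|\le C_1}h$ is bounded and coercive for both $w_{1/2}$ and $w_q$. The solution just found satisfies $L'h=S-Q(h,\mu)-C_1\mathbf1_{|v|\le C_1}h$. By (i) the right side has $|\cdot|_{*,w_q}$ norm at most $C|S|_{*,w_q}$. Existence for the weight $w_q$ and uniqueness for the weight $w_{1/2}$ give the claim.
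\end{proof}

\subsection{Linear weighted estimate and local existence}
As usual, the energy identities below are justified by mollification in $y$ and truncation in $v$.

\begin{lemma}\label{lemlin}
There are $\eta_0,C_1>0$ with the following property. Let $\eps\le1$ and $\|F-\mu\|_{3,\circ}\le\eta_0$, and let $\phi$ be the potential of $F$. Let $q$ be a function of time with values in $[\frac18,\frac34]$ and
\begin{equation}\label{qcond}
-q'\ge C_1\eps^{1/2}\|\nabla\phi\|_{L^\infty}^{3/2}.
\end{equation}
If $\sT_\phi h=\eps^{-1}Q(F,h)+S$ and $0\le m\le3$, then
\[
\frac d{dt}\|h\|_{m,q}^2+\frac c\eps\|h\|^2_{m,\sigma,q}\le\frac C\eps\|h\|^2_{m,\circ}+C\eps\|S\|^2_{m,*,q}.
\]
\end{lemma}

\begin{proof}
Apply $\pa^\alpha$, multiply by $w_{q,|\alpha|}\pa^\alpha h$, and sum over $|\alpha|\le m$. The term $Q(\mu,\pa^\alpha h)$ is handled by Lemma \ref{lemQ}(ii). By Lemma \ref{lemQ}(i) and \eqref{prod}, the term $Q(F-\mu,h)$ contributes at most $C\eta_0\eps^{-1}\|h\|^2_{m,\sigma,q}$. Free transport and the magnetic term do not contribute, since the weight is radial.

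After integration by parts, $\nabla\phi\cdot\nabla_v\pa^\alpha h$ produces the factor
\[
C|\nabla\phi|\lv\le\eta\eps^{-1}\lv^{-1}+C_\eta\eps^{1/2}|\nabla\phi|^{3/2}\lv^2
\]
in front of $w_{q,|\alpha|}|\pa^\alpha h|^2$. For small $\eta$ the first part is absorbed by the dissipation. The second is absorbed by $\pa_tw_{q,j}=q'\lv^2w_{q,j}$, thanks to \eqref{qcond}. Finally, $w_{q,j}^{1/2}=\lv^{-3/2}\lv^{-1/2}w_{q,j-1}^{1/2}$. So by \eqref{prod} and \eqref{poisson}, the commutators $\pa^\beta\nabla\phi\cdot\nabla_v\pa^{\alpha-\beta}h$ with $\beta\ne0$ contribute at most $C\eta_0\|h\|^2_{m,\sigma,q}$.
\end{proof}

\begin{lemma}\label{lemloc}
There are $\eta_1,c_1>0$ such that, if $F_0\ge0$, $\|F_0-\mu\|_{3,1/4}\le\eta_1$ and $\|F_0-\mu\|_{3,5/8}<\infty$, then \eqref{VPL} has a unique solution on $[0,c_1\eps]$. It is nonnegative. The norm $\|F-\mu\|_{3,q}$ remains finite for each function $q$ as in Lemma \ref{lemlin} for which it is finite initially.
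\end{lemma}

\begin{proof}
Let $F^0=\mu$ and solve the linear problems $\sT_{\phi^i}F^{i+1}=\eps^{-1}Q(F^i,F^{i+1})$, $F^{i+1}(0)=F_0$, as in \cite{G12}. Lemma \ref{lemlin} applies to $h=F^{i+1}-\mu$, with $q=\frac14-t$ and
\begin{equation}\label{Sf}
S=\eps^{-1}Q(F^i-\mu,\mu)+\nabla\phi^i\cdot\nabla_v\mu,\qquad \|S\|_{3,*,3/4}\le C\eps^{-1}\|F^i-\mu\|_{3,\circ}.
\end{equation}
For small $c_1$ and $\eta_1$, induction gives $\|F^i-\mu\|^2_{3,q}+c\eps^{-1}\int_0^t\|F^i-\mu\|^2_{3,\sigma,q}\le4\eta_1^2$ on $[0,c_1\eps]$.

The difference $F^{i+1}-F^i$ has the source $S=\eps^{-1}Q(F^i-F^{i-1},F^i)+\nabla(\phi^i-\phi^{i-1})\cdot\nabla_vF^i$. For the smaller exponent $\hat q=\frac15-t$,
\[
\eps\|S\|^2_{3,*,\hat q}\le C\eps^{-1}\|F^i-F^{i-1}\|^2_{3,\circ}\big(1+\|F^i-\mu\|^2_{3,\sigma,q}\big).
\]
Thus the iteration contracts for $\sup_t\|\cdot\|_{3,\hat q}$. The same estimate gives uniqueness. Testing the equation with the negative part of $F$, as in Lemma \ref{lemlin} with $m=0$, gives $F\ge0$. The last assertion follows from Lemma \ref{lemlin} and \eqref{Sf}, applied to the linear equation solved by $F-\mu$.
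\end{proof}

\subsection{Estimates on the correction term $\bar G$}
Let $\mathsf j$ denote a finite collection of $(t,x)$-derivatives of $(\bar U-U_*,\bar\phi)$, including those of order zero. We call a function of $(\mathsf j,\eps)$ \emph{of order $i$} if it is a sum of smooth functions multiplied by monomials of degree $i$ in $(\mathsf j,\eps)$, each containing a factor from $\mathsf j$. Differentiation in $(t,x)$ preserves the order, after $\mathsf j$ is enlarged.

\begin{lemma}\label{lemCE}
For each $i\ge1$ there is a microscopic function $H_i(\mathsf j,\eps)$, defined near the origin and of order one for $|\cdot|_{\sigma,w_{9/10}}$, such that the residual $\fr$ of $\bar G=\eps H_i$ is of order $i+1$ for $|\cdot|_{*,w_{9/10}}$. Moreover $H_1=L^{-1}\mathcal P_j(\bar U)\nabla_j\bar U$, and $H_i-H_1$ is of order two.
\end{lemma}

\begin{proof}
For microscopic $H$, the residual of $\eps H$ is the microscopic function
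\begin{equation}\label{resH}
\begin{aligned}
\fr[H]&=\mathcal P_j(\bar U)\nabla_j\bar U-LH+\mathfrak b(H),\\
\mathfrak b(H)&=-(L_{\bar M}-L)H+\eps\{\sT_{\bar\phi}H-\bar P_0(v\cdot\nabla H)-Q(H,H)\}.
\end{aligned}
\end{equation}
Put $H_0=0$ and $H_{i+1}=H_i+L^{-1}\fr[H_i]$. Then $\fr[H_{i+1}]=\mathfrak b(H_{i+1})-\mathfrak b(H_i)$. By Lemma \ref{lemQ} each step raises the order by one. It loses only powers of $\lv$, hence an arbitrarily small amount of the exponent $q$, and we start from $q=\frac{19}{20}$.
\end{proof}

By rotational invariance and \eqref{transport}, the linear part of $H_1$ produces the Navier-Stokes terms:
\begin{equation}\label{NS}
\sm_{U_*}\big(v\cdot\nabla L^{-1}\mathcal P_j(U_*)\nabla_j\bar U\big)=-\big(0,\ \mu_*(\Delta\bar u+\tfrac13\nabla\nabla\cdot\bar u),\ \tfrac23\kappa_*\Delta\bar\theta\big).
\end{equation}

\section{Dispersive expansions}\label{s4}

\subsection{NLS expansion}
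Let $\nu=\eps/\de^2\le\nu_0$ and $a=a^\nu$. We use profiles $f(T,X,\Theta)$, $2\pi$-periodic in $\Theta$, which may depend on $\de$ and $\eps$. Let $\pa$ run over all products of $\de\pa_T,\pa_X,\pa_\Theta$. With bounds uniform in $T\in[0,\tau]$, $\de$ and $\eps$, we say that
\begin{itemize}
\item $f\in\cS$ if $\lX^m\pa f$ is bounded for every $m$ and $\pa$;
\item $f\in\cS^1$ if $f$ is independent of $\Theta$ and $f,\pa_Tf\in\cS$;
\item $f\in\cB$ if $f$ is independent of $\Theta$ and $\langle\de X\rangle^m\pa f$ is bounded for every $m$ and $\pa$.
\end{itemize}
Then $a\in\cS^1$, the class $\cS+\cB$ is an algebra, and $\cS$ is an ideal in it. Both $\cS$ and $\cB$ are preserved by
\[
\pa_t=-\omega_0\pa_\Theta+\de(\de\pa_T-c_g\pa_X),\qquad \pa_x=k_0\pa_\Theta+\de\pa_X .
\]
After the substitution \eqref{packet}, the $H^m_x$ norms are $O(\de^{-1/2})$ on $\cS$ and $O(\de^{-1})$ on $\cB$. We write $f_j$ for the $j$-th Fourier coefficient of $f$ in $\Theta$.

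\begin{lemma}\label{lemWKB}
In the regime NLS there is an approximate solution with
\begin{gather}
(\bar U-U_*,\bar\phi)-2\de(\re\psi)(\mathbf r,K_1)\in\de^2\cS+\de^3\cB,\label{form}\\
\|R\|_3+\|\fr\|_{3,*,3/4}\le C\de^6 .\label{resNLS}
\end{gather}
\end{lemma}

\begin{proof}
We take $Z=(\bar\phi,\bar u_1,s)$ as the unknown, and set
\[
\bar\rho=e^{\bar\phi}-\pa_x^2\bar\phi,\qquad \bar\theta=\bar\rho^{2/3}(1+s),\qquad \bar u_2=\bar u_3=0,\qquad \bar G=\eps H_6 .
\]
Once \eqref{form} is known, \eqref{H} and the bound on $\fr$ follow from Lemma \ref{lemCE}. Since $H_6$ is even in $v_2$ and $v_3$, we have $R^{u_2}=R^{u_3}=0$. It remains to make
\[
\cN(Z)=\Big(R^\rho,\ R^{u_1},\ \bar\rho^{-2/3}\big(R^\theta-\tfrac{2\bar\theta}{3\bar\rho}R^\rho\big)\Big)
\]
small. Apart from the terms coming from $\eps\sm_{\bar U}(v_1\pa_xH_6)$, which we call kinetic, $\cN(Z)$ equals
\[
\Big(\pa_t\bar\rho+\pa_x(\bar\rho\bar u_1),\ \ \pa_t\bar u_1+\pa_x\big(\tfrac12\bar u_1^2+\tfrac52\bar\rho^{2/3}+\bar\phi\big)+\bar\rho^{-1}\pa_x(\bar\rho^{5/3}s),\ \ \pa_ts+\bar u_1\pa_xs\Big).
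\]
The linearization of this expression acts on $e^{i(kx-\varpi t)}$ by
\[
\mathcal L(\varpi,k)=i\begin{pmatrix}-\varpi/K(k)&k&0\\ k\sfc(k)^2/K(k)&-\varpi&k\\0&0&-\varpi\end{pmatrix}.
\]
For $\mathbf z(k)=(K(k),\sfc(k),0)$ one has
\begin{equation}\label{null}
\mathcal L(\varpi,k)\mathbf z(k)=-i(\varpi-\omega(k))(1,\sfc(k),0).
\end{equation}
The range of $\mathcal L(\omega_0,k_0)$ is the annihilator of $\mathbf l=\frac12(1,\sfc_1^{-1},\sfc_1^{-2})$. For $|j|\ge2$ the matrix $\mathcal L(j\omega_0,jk_0)$ is invertible, because $\sfc_1^2-\sfc(jk_0)^2\ge K_1-K_2>0$, and the inverses are polynomially bounded in $j$.

\smallskip\noindent\emph{Step 1. The leading terms.} For any $\mathfrak a\in\cS^1$ put
\[
Z^\circ[\mathfrak a]=2\re\Big\{\de\big(\mathbf z(k_0)\mathfrak a-i\de\mathbf z'(k_0)\pa_X\mathfrak a\big)e^{i\Theta}+\de^2(\hat\phi_2,\hat u_2,0)\mathfrak a^2e^{2i\Theta}\Big\}+\de^2(\hat\phi_0,\hat u_0,0)|\mathfrak a|^2,
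\]
where
\begin{align*}
\hat\rho_0&=-\frac{\Gamma_0}{A^2-c_g^2},&\hat u_0&=c_g\hat\rho_0-2\sfc_1,&\hat\phi_0&=\hat\rho_0-K_1^2,\\
\hat\rho_2&=\frac{\Gamma_2}{2(K_1-K_2)},&\hat u_2&=\sfc_1(\hat\rho_2-1),&\hat\phi_2&=K_2(\hat\rho_2-\tfrac12K_1^2).
\end{align*}
The last column says that $\hat\rho_0,\hat\rho_2$ are the corresponding coefficients of $\bar\rho$. The middle column cancels, in the mass equation, the mean at order $\de^3$ and the second harmonic at order $\de^2$. The same terms cancel in the momentum equation, because $\frac52(1+r)^{2/3}=\frac52+\frac53r-\frac5{18}r^2+\frac{10}{81}r^3+O(r^4)$ and
\[
\tfrac53\hat\rho_0+\hat\phi_0-c_g\hat u_0+\sfc_1^2-\tfrac59=0,\qquad \tfrac53\hat\rho_2+\hat\phi_2-\sfc_1\hat u_2+\tfrac12\sfc_1^2-\tfrac5{18}=0 .
\]
The first harmonic vanishes at orders $\de$ and $\de^2$, by Taylor expansion of \eqref{null} with $k=k_0-i\de\pa_X$ and $\varpi=\omega_0-i\de c_g\pa_X+i\de^2\pa_T$. The kinetic terms start at order $\de^3$, with the harmonics $\pm1$ only. Hence
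\begin{equation}\label{N3}
\cN(Z^\circ[\mathfrak a])=\de^3\cN^{(3)}[\mathfrak a]+\de^4\cN^{(4)}[\mathfrak a],\qquad \cN^{(3)}[\mathfrak a]_0=0 .
\end{equation}
Here $\cN^{(3)},\cN^{(4)}$ are smooth functions of $\de,\nu,\Theta$ and finitely many derivatives $\pa\mathfrak a$, $\pa\pa_T\mathfrak a$, and they vanish for $\mathfrak a=0$.

We compute $\mathbf l\cdot\cN^{(3)}[\mathfrak a]_1$. By \eqref{null} the linear fluid terms give $\pa_T\mathfrak a-\frac i2\omega''(k_0)\pa_X^2\mathfrak a$, since the omitted term with $\mathbf z''$ only contributes to the range of $\mathcal L(\omega_0,k_0)$. By \eqref{NS} the kinetic terms give $\nu\gamma_2\mathfrak a$. The first harmonic of $\bar\rho$ has the cubic coefficient $K_1(\hat\phi_0+\hat\phi_2)+\frac12K_1^3$. So the coefficient of $|\mathfrak a|^2\mathfrak a$ is
\[
\frac{ik_0}{2\sfc_1}\Big\{(\sfc_1^2-\tfrac59)(\hat\rho_0+\hat\rho_2)+2\sfc_1(\hat u_0+\hat u_2)+\tfrac{10}{27}-K_1^2(\hat\phi_0+\hat\phi_2)-\tfrac12K_1^4\Big\}=i\gamma_1 .
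\]
Thus
\begin{equation}\label{proj}
\mathbf l\cdot\cN^{(3)}[\mathfrak a]_1=\pa_T\mathfrak a-\tfrac i2\omega''(k_0)\pa_X^2\mathfrak a+i\gamma_1|\mathfrak a|^2\mathfrak a+\nu\gamma_2\mathfrak a,
\end{equation}
which vanishes for $\mathfrak a=a$.

\smallskip\noindent\emph{Step 2. Induction.} Suppose that for some $p\ge4$ we have found a real $Z$ with
\begin{equation}\label{ind}
Z=Z^\circ[\mathfrak a]+Z',\quad \mathfrak a-a\in\de\cS^1,\quad Z'\in\de^3(\cS+\cB),\quad \cN(Z)=\de^pf+\de^{p+1}f',
\end{equation}
where $f\in\cS$ and $f'\in\cB$. We improve $p$ to $p+1$ by three corrections, computing modulo $\de^{p+1}\cS+\de^{p+2}\cB$.

(a) \emph{The mean.} Solve
\[
\de\pa_TZ_a+(\bB_0-c_g)\pa_XZ_a=-f_0-\de f',\qquad Z_a|_{T=0}=0,\qquad \bB_0=\begin{pmatrix}0&1&0\\A^2&0&1\\0&0&0\end{pmatrix}.
\]
The eigenvalues $0,\pm A$ of $\bB_0$ differ from $c_g$. So each characteristic component of $Z_a$ is a component of $-\int_0^{T/\de}(f_0+\de f')(T-\de t',X-\varsigma t')\,dt'$ for some $\varsigma\ne0$. The function $f_0$ decays rapidly along these lines, the factor $\de$ in front of $f'$ compensates for their length, and $\langle\de X\rangle$ varies along them by a bounded factor. The same holds for $X$-derivatives, and $\de\pa_T$ is given by the equation. Hence $Z_a\in\cB$.

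Add $\de^{p-1}Z_a$ to $Z$. The linear terms cancel $\de^pf_0+\de^{p+1}f'$, because the dispersive and kinetic ones lie in $\de^{p+2}\cB$. The only nonlinear term which is not negligible is the product of $\de^{p-1}Z_a$ with the leading term of $Z^\circ$. It lies in $\de^p\cS$ and has zero mean. So now $\cN(Z)\equiv\de^pf$, with a new $f\in\cS$ such that $f_0=0$.

(b) \emph{The carrier.} Replace $\mathfrak a$ by $\mathfrak a+\de^{p-3}a_p$, where
\[
\pa_Ta_p-\tfrac i2\omega''(k_0)\pa_X^2a_p+i\gamma_1(2|a|^2a_p+a^2\overline{a_p})+\nu\gamma_2a_p=-\mathbf l\cdot f_1,\qquad a_p|_{T=0}=0 .
\]
Weighted energy estimates for this linear equation give $a_p\in\cS^1$. The cross terms with $Z'$ lie in $\de^{p+1}\cS$. By \eqref{N3}, $f$ changes by the derivative of $\cN^{(3)}$ at $a$ in the direction $a_p$. By \eqref{N3} and \eqref{proj}, the new $f$ satisfies $f_0=0$ and $\mathbf l\cdot f_1=0$.

(c) \emph{The other components.} We can now solve $\mathcal L(j\omega_0,jk_0)(Z_c)_j=-f_j$ for all $j$, with a real $Z_c\in\cS$. Adding $\de^pZ_c$ to $Z$ gives \eqref{ind} with $p+1$ in place of $p$.

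Correction (c) with $p=3$, applied to $Z^\circ[a]$, starts the induction at $p=4$. Stopping at $p=7$ gives \eqref{form} and \eqref{resNLS}.
\end{proof}

\subsection{ZK and KP expansions}
\begin{lemma}\label{lemLW}
Under the assumptions of Theorem \ref{thmLW} there is an approximate solution with $\bar\phi=\de n^\de$ and
\[
\|\bar M+\bar G-M^\de\|_{3,3/4}\le C\de^{3/2},\qquad \|\fr\|_{3,*,3/4}\le C\de^2,\qquad \|R\|_3=o(\de^{5/2}),
\]
uniformly on $[0,t_*]$. In the regime ZK with $\nu=0$, one can arrange $\|R\|_3\le C(\de^3+\eps\de^2)$.
\end{lemma}

\begin{proof}
We work in the moving frame, where $\pa_t=\de^{1/2}(\de\pa_T-A\pa_1)$. The symbols $O$ and $o$ refer to $C([0,\tau];H^m_y)$, for every $m$. Put
\[
(\Delta_*,\mathfrak d)=(\Delta_y,\ A^3\pa_1\Delta_\perp n)\ \text{ for ZK},\qquad (\Delta_*,\mathfrak d)=(\pa_1^2,\ A\pa_1^{-1}\Delta_\perp n)\ \text{ for KP},
\]
and
\[
f_1=-\pa_Tn-An\pa_1n-A\pa_1\Delta_*n-\mathfrak d,\qquad f_2=\tfrac49n\pa_1n-\tfrac23\pa_1\Delta_*n-\tfrac{4\nu\kappa_*}{9A}\Delta_*n .
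\]
These need not be $y_1$-derivatives of functions in $L^2$, so we cut off low frequencies as in \cite{BL}. Let $\chi_\de$ be the Fourier projection onto $|\xi_1|\ge\de^{1/2}$, and let $\mathsf I=\chi_\de\pa_1^{-1}$. The operators
\begin{equation}\label{strong}
1-\chi_\de,\qquad \de^{1/2}\mathsf I,\qquad \de\mathsf I^2,\qquad \de^{-1/2}\pa_1(1-\chi_\de)
\end{equation}
have norm at most one on $H^m$ and tend strongly to zero, hence uniformly on compact sets. Define $\bar\phi=\de n$, $\bar\rho=e^{\bar\phi}-\Delta\bar\phi$, $\bar G=\eps H_1$ and
\[
\bar u_1=\de An+\de^2\mathsf If_1,\qquad \bar\theta=1+\tfrac23\de n+\de^2\mathsf If_2 .
\]
With $\mathsf J(u_2,u_3)=(u_3,-u_2)$, the transverse velocity is
\begin{align*}
\bar u_\perp&=-\de^{\frac32}A^2\mathsf J\nabla_\perp n+\de^2A^3\pa_1\nabla_\perp n-\de^{\frac52}\mathsf J\nabla_\perp\big(\mathsf If_2+\tfrac13n^2-\Delta_yn-A^4\pa_1^2n\big)&&\text{for ZK},\\
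\bar u_\perp&=\de^{\frac32}A\,\mathsf I\nabla_\perp n&&\text{for KP}.
\end{align*}
By \eqref{strong}, $\de^{1/2}\mathsf If_i=o(1)$ and $\de\pa_T\mathsf If_i=o(1)$. To see the latter for KP, eliminate $\pa_Tn$ from $f_1$ by \eqref{KP} and use $\mathsf I\pa_1^{-1}=\mathsf I^2$. In particular $\bar U-U_*$ and $\pa_t\bar U$ are $O(\de)$, so $H_1$ and $\pa_tH_1$ are $O(\de^{3/2})$. This gives \eqref{H} and the first bound. By \eqref{resH}, $\fr=\mathfrak b(H_1)=O((\de+\eps)\de^{3/2})$, which gives the second.

We expand $\de^{-1/2}R$, using $\log\bar\rho=\de n-\de^2\Delta_*n+O(\de^3)$, $\eps\de^{1/2}=(\nu+o(1))\de$ and \eqref{NS}. In the components $\rho,\theta,u_1$ the terms of order $\de$ vanish, since $A^2=\frac83$. Up to $o(\de^2)$, these components are $\de^2$ times
\begin{align*}
&\pa_Tn+An\pa_1n+A\pa_1\Delta_*n+f_1+\mathfrak d,\\
&\tfrac23\pa_Tn-Af_2+\tfrac{10}9An\pa_1n+\tfrac23(f_1+\mathfrak d)-\tfrac49\nu\kappa_*\Delta_*n,\\
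&A\pa_Tn-Af_1+f_2+\tfrac{10}3n\pa_1n-\pa_1\Delta_*n-\nu A\mu_*(\Delta_*+\tfrac13\pa_1^2)n .
\end{align*}
The first two expressions vanish by the definition of $f_1,f_2$. The third vanishes by \eqref{ZK} or \eqref{KP}.

For ZK, the transverse components of $\de^{-1/2}R$ are
\[
-A\pa_1\bar u_\perp+\de A^2\nabla_\perp n+\de^2\nabla_\perp\big(\mathsf If_2+\tfrac13n^2-\Delta_yn\big)-\de^{-1/2}\mathsf J\bar u_\perp+O(\de^{5/2}).
\]
This is $o(\de^2)$ because $\mathsf J^2=-1$. For KP they are
\[
\de^{3/2}A^2\pa_1(1-\chi_\de)\pa_1^{-1}\nabla_\perp n+\de^{5/2}\mathsf I\nabla_\perp(A\pa_Tn+f_2)+O(\de^{5/2}),
\]
which is $o(\de^2)$ by \eqref{strong}.

For ZK with $\nu=0$, the functions $f_1,f_2$ have primitives in $C^1([0,\tau];H^\infty)$, and we use these in place of $\mathsf If_1,\mathsf If_2$. Then the viscous terms in $\de^{-1/2}R$ are $O(\eps\de^{3/2})$, and all other errors are $O(\de^{5/2})$.
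\end{proof}

\section{Energy estimates uniform in the Knudsen number}\label{s5}

\subsection{A priori assumption}
Fix a regime in \eqref{regimes} and an approximate solution. We consider a solution with $\|F_0-\mu\|_{3,3/4}\le1$, on an initial subinterval of $[0,t_*]$ where
\begin{equation}\label{apriori}
N:=\cE^{1/2}\le\de .
\end{equation}
The number $\de$ is always small. Since $U$ is close to $U_*$ and $q(t)\ge\frac58$,
\begin{equation}\label{weights}
c\,w_{2/5}\le w_M\le Ce^{-\lv^2/20}\lv^{-3}w_{q(t),3}.
\end{equation}
In particular
\begin{equation}\label{glow}
\|V\|_3+\|g\|_{3,1/3}\le CN,\qquad \|g\|^2_{3,1/3}+\|g\|^2_{3,\sigma,1/3}\le C\eps\cD_1 .
\end{equation}
By \eqref{H} and \eqref{poisson}, the following are $O(\de)$ in $W^{3,\infty}+H^3$ and $O(\de^{1/2})$ in $H^3$: the functions $U-U_*$ and $\phi$; the functions $M-\mu$ and $\bar G$, measured by $|\cdot|_{\sigma,w_{4/5}}$; and $F-\mu$, measured by $|\cdot|_{w_{1/4}}$. By \eqref{macro} and $(e^\phi-\Delta)\pa_t\phi=\pa_t\rho$,
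\begin{equation}\label{lip}
\|\nabla(U,\phi)\|_{L^\infty}+\|\pa_t(\rho,\theta,\phi)\|_{L^\infty}\le C\lambda\de,\qquad \|\pa_tu\|_{L^\infty}\le C\de .
\end{equation}
Each term of $S_1$ is the product of a factor controlled by $\|V\|_3$ and a factor of size at most $\lambda\de$ in $W^{3,\infty}$. So by \eqref{H} and Lemma \ref{lemQ}(i),
\begin{equation}\label{S1}
\|S_1\|_{3,*,3/4}\le C\lambda\de N .
\end{equation}
We abbreviate $\|\fr\|_*=\|\fr\|_{3,*,3/4}$. The constants in the next three lemmas do not depend on $\kappa_0$.

\subsection{Weighted energy estimates}
\begin{lemma}\label{lemw}
We have
\begin{gather}
\frac d{dt}\|g\|^2_{2,q(t)}+\frac c\eps\|g\|^2_{2,\sigma,q(t)}\le C\big(\cD_1+\eps\lambda^2\cE+\eps\|\fr\|_*^2\big),\label{w1}\\
\sum_{|\alpha|\le3}\iint\lv^3|\pa^\alpha g|^2w_M\,dv\,dy\le\eps^{1/2}\cD_1+C\de^{12}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
In each regime $t_*\eps^{1/2}(\lambda\de)^{3/2}\le C\de^{1/2}$. So $q(t)$ satisfies \eqref{qcond} strictly. Apply Lemma \ref{lemlin} with $m=2$ to \eqref{eqg}. The source satisfies
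\[
\|S\|_{2,*,q(t)}\le C(\eps^{-1}\|g\|_{3,\circ}+\lambda N+\|\fr\|_*),
\]
and \eqref{w1} follows from \eqref{glow}.

Next apply Lemma \ref{lemlin} with $m=3$ to $F-\mu$, whose source is as in \eqref{Sf}. Since $t_*\le C\de^{-2}\le C\eps^{-4}$, we get $\|F-\mu\|^2_{3,q(t)}\le C\eps^{-5}$. The same bound follows for $g=F-M-\bar G$. By \eqref{weights}, the region $\lv\ge\eps^{-1/8}$ contributes at most $C\eps^{-5}\exp(-\eps^{-1/4}/20)\le C\eps^{24}\le C\de^{12}$ to \eqref{tail}. In the complementary region, $\lv^3\le\eps^{-1/2}\lv^{-1}$.
\end{proof}

\subsection{Estimates on the fluid part}
For $|\alpha|\le3$ write $Y=\pa^\alpha V$ and $\varphi=\varphi_\alpha$. The Poisson equations for $\phi$ and $\bar\phi$ give
\[
\pa^\alpha\tilde\phi=\varphi-(e^\phi-\Delta)^{-1}\mathfrak k_\alpha,\qquad \mathfrak k_\alpha=\pa^\alpha(e^\phi-e^{\bar\phi})-e^\phi\pa^\alpha\tilde\phi .
\]
The expression $\mathfrak k_\alpha$ is at least quadratic, vanishes with $\tilde\phi$, and contains derivatives of $\tilde\phi$ of order at most two. Hence $\|\mathfrak k_\alpha\|_1\le C\de N$. Differentiating \eqref{eqV}, we obtain
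\begin{equation}\label{eqY}
\pa_tY+\bA_j(U)\nabla_jY+(0,\nabla\varphi-bY^u\times e_1,0)+\sm_U(v\cdot\nabla\pa^\alpha g)=h_\alpha+h_\alpha',
\end{equation}
where
\begin{align*}
h_\alpha&=-[\pa^\alpha,\bA_j(U)]\nabla_jV-\pa^\alpha\{(\bA_j(U)-\bA_j(\bar U))\nabla_j\bar U\}+(0,\nabla(e^\phi-\Delta)^{-1}\mathfrak k_\alpha,0),\\
h_\alpha'&=-[\pa^\alpha,\sm_U](v\cdot\nabla g)-\pa^\alpha\{(\sm_U-\sm_{\bar U})(v\cdot\nabla\bar G)\}-\pa^\alpha R .
\end{align*}
By \eqref{prod},
\begin{equation}\label{hbound}
\|h_\alpha\|\le C\lambda\de N,\qquad \|h'_\alpha\|\le C\big(\lambda\de(\eps\cD_1)^{1/2}+\eps\lambda^2\de N+\|R\|_3\big).
\end{equation}
Define the quadratic form
\begin{multline}\label{defQ}
\cQ=\sum_{|\alpha|\le3}\int\Big\{\tfrac12\big(\pa_t\bS+\nabla_j(\bS\bA_j)\big)Y\cdot Y+\bS Y\cdot h_\alpha+\varphi h_\alpha^\rho+\varphi\nabla\rho\cdot Y^u\\
+(\nabla\cdot u)\big(\varphi Y^\rho-\tfrac12|\nabla\varphi|^2\big)+\nabla_iu_j\nabla_i\varphi\nabla_j\varphi-\tfrac12\big(\pa_te^\phi+\nabla\cdot(e^\phi u)\big)\varphi^2\Big\}dy
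\end{multline}
and the exchange term
\[
\mathcal X=\sum_{|\alpha|\le3}\iint\theta\,v_j\,\ell_U[\nabla_j\pa^\alpha V]\,\pa^\alpha g\,dv\,dy .
\]
The term $\mathcal X$ contains four derivatives of $V$. It occurs with opposite signs in the next two lemmas, which are to be added before the mollification in $y$ is removed.

\begin{lemma}\label{lemf}
We have $|\cQ|\le C\lambda\de\cE$ and
\[
\frac12\frac d{dt}\sum_{|\alpha|\le3}\{(\bS Y,Y)+(\varphi,Y^\rho)\}\le\cQ+\mathcal X+C\big(\de\cD_1+\eps\lambda^2\cE+\|R\|_3N\big).
\]
\end{lemma}

\begin{proof}
The bound on $\cQ$ follows from \eqref{lip}, \eqref{hbound} and $\|\varphi\|+\|\nabla\varphi\|\le C\|Y\|$. Multiply \eqref{eqY} by $\bS Y$. The magnetic term vanishes. By the symmetry of $\bS\bA_j$ and \eqref{dual},
\begin{multline*}
\frac12\frac d{dt}(\bS Y,Y)=\frac12\big((\pa_t\bS+\nabla_j(\bS\bA_j))Y,Y\big)-(\rho\nabla\varphi,Y^u)+(\bS Y,h_\alpha+h'_\alpha)\\
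+\iint v_j\nabla_j(\theta\ell_U[Y])\,\pa^\alpha g\,dv\,dy .
\end{multline*}
After summation over $\alpha$, the last term is $\mathcal X+O(\lambda\de N(\eps\cD_1)^{1/2})$.

The first component of \eqref{eqY} reads $\pa_tY^\rho+u\cdot\nabla Y^\rho+\rho\nabla\cdot Y^u=(h_\alpha+h'_\alpha)^\rho$, since $g$ is microscopic. Therefore
\begin{align*}
\frac12\frac d{dt}(\varphi,Y^\rho)&=(\varphi,\pa_tY^\rho)-\tfrac12(\pa_te^\phi,\varphi^2)\\
&=(\nabla(\rho\varphi),Y^u)+(\nabla\cdot(u\varphi),Y^\rho)+(\varphi,(h_\alpha+h'_\alpha)^\rho)-\tfrac12(\pa_te^\phi,\varphi^2).
\end{align*}
Since $Y^\rho=e^\phi\varphi-\Delta\varphi$,
\[
(u\cdot\nabla\varphi,Y^\rho)=\int\big\{-\tfrac12\nabla\cdot(e^\phi u)\varphi^2+\nabla_iu_j\nabla_i\varphi\nabla_j\varphi-\tfrac12(\nabla\cdot u)|\nabla\varphi|^2\big\}dy .
\]
Add these identities. The terms $(\rho\nabla\varphi,Y^u)$ cancel. We conclude by \eqref{hbound} and $\lambda\de N(\eps\cD_1)^{1/2}\le\de\cD_1+\eps\lambda^2\cE$.
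\end{proof}

\subsection{Estimates on the non-fluid part}
\begin{lemma}\label{lemg}
We have
\[
\frac12\frac d{dt}\sum_{|\alpha|\le3}\int|\pa^\alpha g|^2_{w_M}dy+c\cD_1\le-\mathcal X+C\big((\de+\eps^{1/2})\cD+\eps\lambda^2\cE+\eps\|\fr\|_*^2+\de^{12}\big).
\]
\end{lemma}

\begin{proof}
Apply $\pa^\alpha$ to \eqref{eqg} and multiply by $w_M\pa^\alpha g$. Note that $\pa^\alpha g$ is microscopic.

\emph{Transport.} By \eqref{lip}, $|\sT_\phi w_M|\le C\lv^3w_M$, and the resulting term is bounded by \eqref{tail}. The commutators $\pa^\beta\nabla\phi\cdot\nabla_v\pa^{\alpha-\beta}g$ with $\beta\ne0$ contribute at most
\[
C\|\nabla\phi\|_3\|g\|_{2,\sigma,q(t)}\Big(\iint\lv^3|\pa^\alpha g|^2w_M\Big)^{1/2}\le C(\eps^{1/2}\cD+\de^{12}),
\]
by \eqref{prod}, \eqref{weights} and \eqref{tail}.

\emph{Collisions.} The braces in \eqref{eqg} equal $L_Mg+Q(G,g)+Q(g,\bar G)$. The term $L_M\pa^\alpha g$ yields $c\cD_1$ by \eqref{coer}. The remaining terms are of two kinds, and we apply Lemma \ref{lemQ}(i) with the weight $w_M$ to both.

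The first kind is $Q(\pa^\beta f,\pa^{\alpha-\beta}g)$, with $f=G$, or with $f=M-\mu$ and $\beta\ne0$. If $\beta=0$, we use $\sup_y|G|_\circ\le C\de$. If $\beta\ne0$, we first replace $w_M$ by $w_{q(t),3}$ in the norm of $\pa^{\alpha-\beta}g$, and then use \eqref{prod} with $(m_1,m_2)=(3-|\beta|,|\beta|-1)$. This bounds the product by $C\de\|g\|_{2,\sigma,q(t)}$.

The second kind is $Q(\pa^{\alpha-\beta}g,\pa^\beta f)$, with $f=\bar G$, or with $f=M-\mu$ and $\beta\ne0$. Here the product is bounded by $C\de\|g\|_{3,\circ}$. In total, both kinds contribute at most $C\de\cD$.

\emph{Coupling.} The term $P_0(v\cdot\nabla\pa^\alpha g)$ is orthogonal to $\pa^\alpha g$ for the weight $w_M$, and $[\pa^\alpha,P_0](v\cdot\nabla g)$ contributes at most $C\eps\cD_1$. By the same orthogonality, $-\mathcal P_j(U)\nabla_j\pa^\alpha V$ contributes exactly $-\mathcal X$. The commutator $[\pa^\alpha,\mathcal P_j(U)]\nabla_jV$ obeys the same bound as $\pa^\alpha S_1$ in \eqref{S1}. These two terms and $\fr$ contribute at most $C(\lambda\de N+\|\fr\|_*)(\eps\cD_1)^{1/2}$. Young's inequality completes the proof.
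\end{proof}

Add Lemmas \ref{lemf} and \ref{lemg} to $\kappa_0$ times \eqref{w1}. Choosing first $\kappa_0$ and then $\de$ small, we obtain the main result of this section.

\begin{proposition}\label{propE}
Under \eqref{apriori}, we have $|\cQ|\le C\lambda\de\cE$ and
\begin{equation}\label{mainE}
\frac d{dt}\cE+c\cD\le\cQ+C\big(\eps\lambda^2\cE+\|R\|_3\cE^{1/2}+\eps\|\fr\|_*^2+\de^{12}\big).
\end{equation}
\end{proposition}

\section{Energy estimates on the modulation time scale}\label{s6}
We now work in the regime NLS, with the approximate solution of Lemma \ref{lemWKB}, under the stronger assumption
\begin{equation}\label{apriori2}
N=\cE^{1/2}\le\de^{5/2}.
\end{equation}
Then \eqref{mainE} and \eqref{resNLS} give
\begin{equation}\label{E1}
\frac d{dt}\cE+c\cD\le\cQ+C(\de^2\cE+\de^{10}).
\end{equation}
Our task is to remove $\cQ$. We write $O_m(\eta)$ for a function $f$ with $\|f\|_m\le C\eta$, and $O_\loc(\eta)$ for one with $\|\lX f\|\le C\eta$. Put
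\[
\fe_0=\de N+\cD^{1/2}+\de^6,\qquad \fe_1=\de N+\de\cD^{1/2}+\de^6,\qquad \fe_2=\de^{5/2}N+\de^2\cD^{1/2}+\de^6 .
\]
Since $\eps\le\nu_0\de^2$, we have $(\eps\cD)^{1/2}\le C\fe_1$ and $\eps\fe_1\le C\fe_2$.

Let $D=-i\pa_x$, $\psi_+=\psi$ and $\psi_-=\overline\psi$. If the symbol $\mathsf q$ has a bounded derivative, Young's inequality on the Fourier side gives
\begin{equation}\label{shift}
\mathsf q(D)(\psi_\pm f)=\psi_\pm\mathsf q(D\pm k_0)f+O_0(\de\|f\|).
\end{equation}
If $\mathsf q(D)$ is a differential operator of order at most one plus a convolution with a rapidly decreasing kernel, the error is $O_\loc(\de\|f\|)$. This follows from $\lX|a(X)-a(X')|\le C\de\langle x-x'\rangle^2$. Such convolutions are also bounded for the norms $\|\lX^{\pm1}\cdot\|$, uniformly in $\de$.

\subsection{Linearized equations and resonances}
Let $\bA=\bA_1$ and $\mathbf e=(0,e_1,0)$, and let $\bA'[Y]$ be the derivative of $\bA$ at $U_*$ in the direction $Y$. Define
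\begin{align*}
\bB(k)Y&=\bA(U_*)Y+K(k)Y^\rho\mathbf e,\qquad \bD=\operatorname{diag}(0,\tfrac43\mu_*,\mu_*,\mu_*,\tfrac23\kappa_*),\\
B_\pm(k)Y&=-ik\bA'[\mathbf r]Y\mp ik_0\bA'[Y]\mathbf r+i(k\pm k_0)K(k\pm k_0)K_1K(k)Y^\rho\mathbf e .
\end{align*}

\begin{lemma}\label{lemeq}
Let $\mathfrak m=\sm_{U_*}(v_1g)$. There is an $\R^5$-valued moment $\mathfrak n$ of $g$ such that $\|\mathfrak m\|_3+\|\mathfrak n\|_3\le C\min\{N,(\eps\cD)^{1/2}\}$ and
\begin{align}
\pa_tV+\bB(D)\pa_xV&=O_2(\fe_1),\label{V1}\\
\pa_tV+\bB(D)\pa_xV&=\de\sum_\pm\psi_\pm B_\pm(D)V-\pa_x\mathfrak m+O_\loc(\de^2N)+O_0(\fe_2),\label{V2}\\
\pa_t\mathfrak n-\bD\pa_xV&=\eps^{-1}\mathfrak m+O_3(\de\eps^{-1/2}\cD^{1/2})+O_2(\fe_1).\label{closure}
\end{align}
\end{lemma}

\begin{proof}
We have $\tilde\phi=\cK\tilde\rho-\cK(e^\phi-e^{\bar\phi}-\tilde\phi)$, and $e^\phi-e^{\bar\phi}-\tilde\phi=(e^{\bar\phi}-1)\tilde\phi+O(\tilde\phi^2)$. Inserting this into \eqref{eqV} gives \eqref{V1}. For \eqref{V2}, expand the coefficients by \eqref{form}. The terms linear in $\psi_\pm$ give $B_\pm$, by \eqref{shift}. Coefficients in $\de^2\cS$ give $O_\loc(\de^2N)$. Coefficients in $\de^3\cB$, the term with $\bar G$, and the terms quadratic in $V$ give $O_0(\de^{5/2}N)$, by \eqref{apriori2}. Finally $\sm_U(v_1\pa_xg)-\pa_x\mathfrak m=O_0(\de(\eps\cD)^{1/2})$.

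Let $\Xi$ be the image under $L^{-1}$ of the microscopic part, at $U_*$, of $v_1(1,v,\frac13|v|^2-1)\mu$. Put $\Lambda h=\int\Xi h\mu^{-1}dv$ and $\mathfrak n=\Lambda g$. Lemma \ref{lemQ}(iii) with $q=\frac9{10}$ shows that $|\Lambda h|\le C|h|_{*,w_{1/4,3}}$. With \eqref{glow} this gives the bounds on the moments. By the symmetry of $L$ and \eqref{NS},
\[
\Lambda Lg=\mathfrak m,\qquad \Lambda\mathcal P_1(U_*)=-\bD .
\]
Apply $\Lambda$ to \eqref{eqg}. The braces there differ from $Lg$ by $Q(F-\mu,g)+Q(g,M-\mu+\bar G)$, whose norm $\|\cdot\|_{3,*,1/4}$ is at most $C\de(\eps\cD)^{1/2}$. The streaming, field and $P_0$ terms give $O_2((\eps\cD)^{1/2})$. The terms $(\mathcal P_1(U)-\mathcal P_1(U_*))\pa_xV$, $S_1$ and $\fr$ give $O_2(\de N+\de^6)$.
\end{proof}

Let $\Sigma^{-1}$ be the class of smooth matrix symbols with $|\pa_k^m\mathsf q|\le C_m\langle k\rangle^{-1-m}$. Let $\Sigma$ be the algebra of sums of a constant and an element of $\Sigma^{-1}$. We have
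\[
k\bB(k)=\sum_{j=-1}^1j\omega(k)\Pi_j(k),
\]
with real, even spectral projections $\Pi_j\in\Sigma$ whose sum is the identity. The range of $\Pi_{\pm1}(k)$ is spanned by $(1,\pm\sfc(k)e_1,\frac23)$. Thus $\Pi_0(k)\mathbf e=0$. The packet $\psi$ couples the mode $(l,k)$ to the mode $(j,k+k_0)$ with the phase
\[
\Omega_{jl}(k)=j\omega(k+k_0)-l\omega(k)-\omega_0 .
\]

\begin{lemma}\label{lemres}
The zeros of the functions $\Omega_{jl}$ are exactly the following:
\begin{align*}
&\text{\rm(a) }k=0,\ j=1;&&\text{\rm(b) }k=-k_0,\ l=1;\\
&\text{\rm(c) }k=-2k_0,\ (j,l)=(-1,0);&&\text{\rm(d) }k=k_0,\ (j,l)=(0,-1).
\end{align*}
The zeros {\rm(b)} and {\rm(d)} are simple. For large $|k|$, $1/\Omega_{jj}$ agrees with a symbol in $\Sigma$, and $1/\Omega_{jl}$ with a symbol in $\Sigma^{-1}$ if $j\ne l$. Moreover
\begin{equation}\label{transp}
B_\pm(\mp k_0)\Pi_1(k_0)=0,\qquad \Pi_0(2k_0)B_\pm(\pm k_0)\Pi_{-1}(k_0)=0 .
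\end{equation}
\end{lemma}

\begin{proof}
The function $\omega$ is odd and strictly increasing. This settles the cases with $jl=0$, and the values $k=0,-k_0$. Otherwise $|k|,|k+k_0|,k_0$ are, in some order, numbers $k',k'',k'+k''$ with $k',k''>0$. A zero would force $\omega(k'+k'')=\omega(k')+\omega(k'')$, which is impossible since $\sfc$ is strictly decreasing on $(0,\infty)$.

The derivatives at (b) and (d) are $jA-c_g$ and $c_g$, and neither vanishes. The behavior at infinity follows from $\omega(k)-\sqrt{5/3}\,k\in\Sigma^{-1}$ and $\omega_0>\sqrt{5/3}\,k_0$.

The identity $B_\pm(\mp k_0)\mathbf r=0$ is immediate. Let $\mathbf r'=(1,-\sfc_1e_1,\frac23)$. By \eqref{defA}, the components $\rho,u_2,u_3,\theta$ of $\bA'[\mathbf r]\mathbf r'+\bA'[\mathbf r']\mathbf r$ vanish. So $B_\pm(\pm k_0)\mathbf r'$ is a multiple of $\mathbf e$.
\end{proof}

Consequently, at every zero of $\Omega_{jl}$ one of the modes $(l,k)$ and $(j,k+k_0)$ belongs to
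\[
\mathfrak Z=\{(-1,0),\ (0,0),\ (1,0),\ (0,2k_0),\ (0,-2k_0)\}.
\]
For $(j,k_*)\in\mathfrak Z$, the group velocity $j\omega'(k_*)\in\{0,\pm A\}$ differs from $c_g$.

\subsection{Local decay of the resonant modes}
Fix $\chi\in C_c^\infty(\R)$, equal to one near the origin and with sufficiently small support. For $(j,k_*)\in\mathfrak Z$ write $\chi_*(k)=\chi(k-k_*)$, and set
\[
\mathcal G=\sum_{(j,k_*)\in\mathfrak Z}\|\lX^{-1}\chi_*(D)\Pi_j(D)V\|^2 .
\]

\begin{lemma}\label{lemZ}
There is a functional $\mathcal Z$ with $0\le\mathcal Z\le C\de^{-1}\cE$ and
\[
\frac d{dt}\mathcal Z+c\mathcal G\le C\de^2(\cE+\mathcal Z)+C\de\cD+C\de^9 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Elimination of the fluxes.} Let $V^\flat=V+\eps\pa_x\mathfrak n$. Adding $\eps\pa_x$ of \eqref{closure} to \eqref{V2} gives
\begin{equation}\label{Vflat}
\pa_tV^\flat+\bB(D)\pa_xV^\flat=\de\sum_\pm\psi_\pm B_\pm(D)V+\eps\bD\pa_x^2V+O_\loc(\de^2N)+O_0(\fe_2).
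\end{equation}

\emph{Step 2. Normal form.} Fix $(j,k_*)\in\mathfrak Z$ and define
\begin{align*}
\mathsf n_\pm(k)&=\sum_l\frac{\chi_*(k)\Pi_j(k)B_\pm(k\mp k_0)\Pi_l(k\mp k_0)}{i\{j\omega(k)-l\omega(k\mp k_0)\mp\omega_0\}},&
\mathsf n_0(k)&=-\sum_{l\ne j}\frac{k^2\chi_*(k)\Pi_j(k)\bD\Pi_l(k)}{i(j-l)\omega(k)}.
\end{align*}
The first denominator is $\pm i\Omega_{jl}(\pm k-k_0)$. On the support of $\chi_*$ it can vanish only at $k_*$, through the simple zeros (b) and (d). There the numerator vanishes by \eqref{transp}. Hence $\mathsf n_\pm\in C_c^\infty$, and clearly $\mathsf n_0\in C_c^\infty$. Put
\[
z=\chi_*(D)\Pi_j(D)V^\flat-\de\sum_\pm\mathsf n_\pm(D)(\psi_\pm V)-\eps\mathsf n_0(D)V .
\]
Its spectrum lies in the support of $\chi_*$, and
\begin{equation}\label{zV}
z=\chi_*(D)\Pi_j(D)V+O_0(\de N).
\end{equation}
By \eqref{V1}, \eqref{shift} and $\pa_t\psi+i\omega_0\psi\in\de\cS$,
\[
\pa_t(\psi_\pm V)=-i\{\pm\omega_0+(D\mp k_0)\bB(D\mp k_0)\}(\psi_\pm V)+O_\loc(\fe_1).
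\]
Using \eqref{shift} and \eqref{V1} once more, we get
\begin{align*}
(\pa_t+ij\omega(D))\mathsf n_\pm(D)(\psi_\pm V)&=\chi_*\Pi_j(D)\big(\psi_\pm B_\pm(D)V\big)+O_\loc(\fe_1),\\
(\pa_t+ij\omega(D))\mathsf n_0(D)V&=\chi_*\Pi_j(D)\bD(I-\Pi_j(D))\pa_x^2V+O_0(\fe_1).
\end{align*}
The remaining viscous term $\eps\chi_*\Pi_j\bD\Pi_j\pa_x^2V$ is $O_0(\eps\|z\|+\eps\de N)$ by \eqref{zV}. So \eqref{Vflat} gives
\begin{equation}\label{eqz}
\pa_tz+ij\omega(D)z=O_\loc(\de\fe_1)+O_0(\de^2\|z\|+\fe_2).
\end{equation}

\emph{Step 3. The moving weight.} Near the support of $\chi_*$, the function $j\omega'-c_g$ has a fixed sign $\varsigma=\pm1$. Choose real functions $\tilde\omega,\mathsf s\in C_c^\infty$ which agree there with $j\omega$ and $|j\omega'-c_g|^{1/2}$. Let $\mathsf a=2-\varsigma\arctan X$. Then $\pa_x\mathsf a=-\varsigma\de\lX^{-2}$ and $\pa_t\mathsf a=-c_g\pa_x\mathsf a$. Taylor's formula in the kernels gives, as operators on $L^2$,
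\[
i[\tilde\omega(D),\mathsf a]=(\pa_x\mathsf a)\tilde\omega'(D)+O(\de^2),\qquad [\mathsf s(D),\lX^{-2}]=O(\de).
\]
Hence the left side of \eqref{eqz} contributes to $\frac d{dt}(\mathsf az,z)$ the quantity
\[
\big((\pa_t\mathsf a+i[\tilde\omega(D),\mathsf a])z,z\big)=-\de\|\lX^{-1}\mathsf s(D)z\|^2+O(\de^2\|z\|^2).
\]
The function $z$ is recovered from $\mathsf s(D)z$ by a multiplier in $C_c^\infty$, so $\|\lX^{-1}z\|\le C\|\lX^{-1}\mathsf s(D)z\|$. Therefore
\[
\frac d{dt}\frac{(\mathsf az,z)}\de+c\|\lX^{-1}z\|^2\le C\big(\fe_1\|\lX^{-1}z\|+\de\|z\|^2+\de^{-1}\fe_2\|z\|\big).
\]
By Young's inequality, the right side can be replaced by $C(\fe_1^2+\de\|z\|^2+\de^{-3}\fe_2^2)$, with a smaller $c$. Let $\mathcal Z$ be the sum of $\de^{-1}(\mathsf az,z)$ over $\mathfrak Z$. The lemma follows from \eqref{zV} and $\fe_1^2+\de^{-3}\fe_2^2\le C(\de^2\cE+\de\cD+\de^9)$.
\end{proof}

\subsection{Dissipation at high frequencies}
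From now on let
\[
Y=(1+\pa_x)^3V,\qquad J=(1+\sqrt\eps\pa_x)^{-1},\qquad J_\eps=\sqrt\eps J,\qquad \zeta=I-J=\pa_xJ_\eps .
\]
Then $\|Y\|\approx\|V\|_3$. The operators $J$ and $\zeta$ have norm at most one on $L^2$, and $J_\eps:H^{-1}\to L^2$ is uniformly bounded.

\begin{lemma}\label{lemI}
There is a functional $\mathcal I$ with $|\mathcal I|\le C\sqrt\eps\,\cE$ and $\frac d{dt}\mathcal I+c\|\zeta Y\|^2\le C\fe_0^2$.
\end{lemma}

\begin{proof}
Let $\mathbf n=(1+\pa_x)^3\mathfrak n$. Apply $J_\eps(1+\pa_x)^3$ to \eqref{V1} and \eqref{closure}. Since $\eps^{-1/2}\|\mathfrak m\|_3\le C\cD^{1/2}$,
\[
\pa_tJ_\eps Y=-\bB(D)\zeta Y+O_0(\fe_0),\qquad \pa_tJ_\eps\mathbf n=\bD\zeta Y+O_0(\fe_0).
\]
We have $(J_\eps f,\zeta f')=-(\zeta f,J_\eps f')$ and $\|\zeta\mathbf n\|\le C\fe_0$. Hence, up to errors bounded by $C\fe_0(\|\zeta Y\|+\fe_0)$,
\begin{align*}
-\frac d{dt}(J_\eps\mathbf n,\zeta Y)&=-(\bD\zeta Y,\zeta Y),\\
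\frac d{dt}(J_\eps Y^{u_1},\zeta Y^\rho)&=-\big((1+\cK)\zeta Y^\rho+\zeta Y^\theta,\zeta Y^\rho\big)+\|\zeta Y^{u_1}\|^2 .
\end{align*}
The matrix $\bD$ is positive on the components $u,\theta$. So $\mathcal I=-(J_\eps\mathbf n,\zeta Y)+\kappa_1(J_\eps Y^{u_1},\zeta Y^\rho)$ works for a small constant $\kappa_1>0$.
\end{proof}

\subsection{The truncated normal form}
\begin{lemma}\label{lemC}
There is a functional $\mathcal C$ with $|\mathcal C|\le C\de\cE$ and
\[
\cQ-\frac d{dt}\mathcal C\le C\de N\big(\fe_0+\|\zeta Y\|+\mathcal G^{1/2}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The form of $\cQ$.} We claim that, for a fixed symbol $\mathsf q\in\Sigma$,
\begin{equation}\label{Qform}
\cQ=\de\re(\psi\,\mathsf q(D)Y,Y)+O(\de^2N^2).
\end{equation}
By \eqref{form} and \eqref{apriori2}, $(U-U_*,\phi)=2\de(\re\psi)(\mathbf r,K_1)+O(\de^2)$ in $W^{3,\infty}+H^3$. By \eqref{macro} and $\pa_t\phi=\cK\pa_t\rho+O(\de^2)$, each component of $\pa_{t,x}(U,\phi)$ has the form $\de\re(\beta\psi)+O(\de^2)$ in $L^\infty$, with a constant $\beta\in\mathbb C$.

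The functions $\pa^\alpha V$, and up to $O_0(\de N)$ also $\varphi_\alpha$, $\pa_x\varphi_\alpha$ and $\pa^\alpha\tilde\phi$, are images of $Y$ under multipliers in $\Sigma$. Moreover $\mathfrak k_\alpha=2\de K_1[\pa^\alpha,\re\psi]\cK\tilde\rho+O_0(\de^2N)$. By Leibniz' rule and \eqref{shift}, it follows that $h_\alpha=\de\re(\psi\,\mathsf q_\alpha(D)Y)+O_0(\de^2N)$ with $\mathsf q_\alpha\in\Sigma$. Thus each term in \eqref{defQ} equals $\de\re(\psi\,\mathsf q_1(D)Y,\mathsf q_2(D)Y)+O(\de^2N^2)$ with $\mathsf q_1,\mathsf q_2\in\Sigma$. Moving $\mathsf q_2(D)$ across by \eqref{shift} gives \eqref{Qform}.

\emph{Step 2. The resonant part.} Take $\chi_1\in C_c^\infty$, equal to one near the origin, with $\chi\chi_1=\chi_1$. Put
\[
\mathsf q^{\rm res}(k)=\sum_{\Omega_{jl}(k')=0}\chi_1(k-k')\Pi_j(k+k_0)^\top\mathsf q(k)\Pi_l(k),\qquad \mathsf q^{\rm nr}=\mathsf q-\mathsf q^{\rm res},
\]
where the sum is over the finitely many triples $(j,l,k')$ of Lemma \ref{lemres}. Each summand has either a right factor $\chi_*\Pi_l(k)$ with $(l,k_*)\in\mathfrak Z$, or a left factor $(\chi_*\Pi_j)(k+k_0)^\top$ with $(j,k_*)\in\mathfrak Z$. The remaining factor can be taken in $C_c^\infty$. In the second case, \eqref{shift} moves the left factor onto the other copy of $Y$. Since $|\psi|\le C\lX^{-1}$, in both cases
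\begin{equation}\label{Qres}
\de|(\psi\,\mathsf q^{\rm res}(D)Y,Y)|\le C\de N(\mathcal G^{1/2}+\de N).
\end{equation}

\emph{Step 3. Diagonalization and truncation.} The matrix $\bA(U)$ has the semisimple eigenvalues $u_1+j\sqrt{5\theta/3}$, $j=0,\pm1$, with smooth projections $\pi_j(U)$. Let $\pi_j=\pi_j(U_*)$, so that $\Pi_j-\pi_j\in\Sigma^{-1}$. Put
\[
\mathsf R=\sum_j\pi_j\pi_j(U),\qquad \beta_j=u_1+j\sqrt{\tfrac53}(\sqrt\theta-1),\qquad \mathsf B=\sum_j\beta_j\pi_j,\qquad W=J\mathsf RY .
\]
Then $\mathsf R\bA(U)=(\bA(U_*)+\mathsf B)\mathsf R$. The functions $\mathsf R-I$ and $\beta_j$, together with their first derivatives in $(t,x)$, are $O(\de)$ in $L^\infty$. In particular
\begin{equation}\label{YW}
\|Y-W\|\le C\de N+\|\zeta Y\| .
\end{equation}
By \eqref{eqY} and \eqref{hbound},
\[
\pa_tY+\bA(U)\pa_xY+(\pa_x\cK Y^\rho)\mathbf e=O_0(\fe_1)+\pa_xO_0((\eps\cD)^{1/2}).
\]
Apply $J\mathsf R$. The operator $\pa_x\cK$ is bounded, and $J\pa_x$ has norm at most $\eps^{-1/2}$. The commutator $[J,\mathsf B]\pa_x=-J(\pa_x\mathsf B)\zeta$ has norm $O(\de)$. Hence
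\begin{equation}\label{eqW}
\pa_tW+\bB(D)\pa_xW+\mathsf B\pa_xW=O_0(\fe_0).
\end{equation}

\emph{Step 4. The correction.} Define
\[
\mathsf p(k)=\sum_{j,l}\frac{\Pi_j(k+k_0)^\top\mathsf q^{\rm nr}(k)\Pi_l(k)}{i\Omega_{jl}(k)},\qquad \mathcal C=\de\re(\psi\,\mathsf p(D)W,W).
\]
Each numerator vanishes near the zeros of its denominator. By Lemma \ref{lemres}, $\mathsf p=\mathsf p_\infty+\mathsf p_{-1}$, where $\mathsf p_{-1}\in\Sigma^{-1}$ and the constant matrix $\mathsf p_\infty$ satisfies $\pi_j^\top\mathsf p_\infty\pi_l=0$ for $j\ne l$. In particular $|\mathcal C|\le C\de\cE$. By construction,
\[
i(k+k_0)\bB(k+k_0)^\top\mathsf p-i\mathsf p\,k\bB(k)-i\omega_0\mathsf p=\mathsf q^{\rm nr}.
\]
So \eqref{eqW} and \eqref{shift} give
\[
\frac d{dt}(\psi\,\mathsf p(D)W,W)=(\psi\,\mathsf q^{\rm nr}(D)W,W)-(\psi\,\mathsf p(D)\mathsf B\pa_xW,W)-(\psi\,\mathsf p(D)W,\mathsf B\pa_xW)+O(N\fe_0).
\]
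In the two terms with $\mathsf B$, the part $\mathsf p_{-1}$ contributes $O(\de N^2)$, because it absorbs one derivative. The part $\mathsf p_\infty$ contributes
\[
-\sum_j\int\psi\beta_j\,\pa_x\big(\mathsf p_\infty\pi_jW\cdot\pi_jW\big)dx,
\]
which is also $O(\de N^2)$ after integration by parts. Combining this with \eqref{Qform}, \eqref{Qres} and \eqref{YW} proves the lemma.
\end{proof}

\begin{proposition}\label{propNLS}
As long as \eqref{apriori2} holds and $t\le\tau\de^{-2}$,
\[
\cE(t)\le C\big(\de^{-1}\cE(0)+\de^7\big).
\]
\end{proposition}

\begin{proof}
Let $\widetilde\cE=\cE+\kappa_2\mathcal I-\mathcal C+\mathcal Z$. For small $\de$ we have $\widetilde\cE\approx\cE+\mathcal Z\le C\de^{-1}\cE$. Choose $\kappa_2>0$ so small that the term $C\kappa_2\cD$ from Lemma \ref{lemI} is absorbed in \eqref{E1}. Then \eqref{E1} and Lemmas \ref{lemZ}, \ref{lemI} and \ref{lemC} give
\[
\frac d{dt}\widetilde\cE+c\big(\cD+\|\zeta Y\|^2+\mathcal G\big)\le C\de^2\widetilde\cE+C\de N\big(\cD^{1/2}+\|\zeta Y\|+\mathcal G^{1/2}\big)+C\de^9 .
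\]
By Young's inequality, $\frac d{dt}\widetilde\cE\le C\de^2\widetilde\cE+C\de^9$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Long-time existence and dispersive limits}\label{s7}

\subsection{Long-time existence}
Since $U$ is a smooth function of the moments of $F$, and $\bar G$ is microscopic,
\begin{equation}\label{E0}
\cE(0)^{1/2}\le C\|F_0-\bar M(0)-\bar G(0)\|_{3,3/4}
\end{equation}
whenever the right side is small. Conversely, by \eqref{defE} and \eqref{poisson},
\begin{equation}\label{conv}
\Big\|\frac{F-\bar M-\bar G}{\sqrt\mu}\Big\|_{H^2_yL^2_v}+\|\phi-\bar\phi\|_3\le C\cE^{1/2}.
\end{equation}
Under \eqref{apriori} we have $\|F-\mu\|_{3,1/4}\le C\de^{1/2}\le\eta_1$. By the proof of Lemma \ref{lemw}, $\|F-\mu\|_{3,q(t)}$ stays bounded and \eqref{qcond} holds strictly. So Lemma \ref{lemloc} continues the solution, and $\cE$ remains continuous. To obtain a unique nonnegative solution on $[0,t_*]$, it therefore suffices to improve the a priori assumption strictly.

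\subsection{NLS limit}
\begin{proof}[Proof of Theorem \ref{thmNLS}]
Take the approximate solution of Lemma \ref{lemWKB}. Since $\bar M+\bar G$ may be negative for large $v$, we set
\[
F_0^{\de,\eps}=\bar M(0)+\mathbf1_{\mathcal V}(v)\bar G(0),\qquad \mathcal V=\Big\{v:\ \sup_x|\bar G(0,x,v)|\le\inf_x\bar M(0,x,v)\Big\}.
\]
This datum is nonnegative. Let $\mathfrak g(v)=\|\bar G(0,\cdot,v)\|_3$. By \eqref{H}, the function $\lv^{-3/2}e^{9|v|^2/20}\mathfrak g$ has norm $O(\eps\de^{1/2})$ in $H^1_v$, hence in $L^4_v$. Outside $\mathcal V$ we have $\mathfrak g\ge ce^{-0.51|v|^2}$. Therefore
\[
\|F_0^{\de,\eps}-\bar M(0)-\bar G(0)\|^2_{3,3/4}\le C\int\mathfrak g^4e^{1.77|v|^2}dv\le C(\eps\de^{1/2})^4\le C\de^{10}.
\]
For data as in \eqref{dataNLS}, the bound \eqref{E0} gives $\cE(0)\le C\de^7$. Proposition \ref{propNLS} then gives $\cE(t)\le C\de^6$, which improves \eqref{apriori2} for small $\de$. Thus the solution exists on $[0,\tau\de^{-2}]$ and obeys this bound. The estimate \eqref{errNLS} follows from \eqref{conv}, \eqref{form} and \eqref{H}.

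An energy estimate for \eqref{NLS} gives $\|a^\nu-a^0\|_{H^1}\le C\nu$ on $[0,\tau]$. This yields the upper bound in \eqref{sharpNLS}. For the lower bound, let $\mathfrak a=a^\nu(\tau)-a^0(\tau)$. Then
\[
\|\mathfrak a\|_{L^2}\ge(1-e^{-\nu\gamma_2\tau})\|a_0\|_{L^2}\ge c\nu .
\]
At time $t_*$ the densities of $M^\de[a^\nu]$ and $M^\de[a^0]$ differ by $2\de\re(\mathfrak ae^{i\Theta})$. Integration by parts in the oscillating term gives $\de\|2\re(\mathfrak ae^{i\Theta})\|^2_{L^2_x}=2\|\mathfrak a\|_{L^2}^2+O(\de^2)$. Together with \eqref{errNLS}, this shows that $\operatorname{Err}[a^0]\ge c\nu\de-C\de^2$.
\end{proof}

\subsection{ZK and KP limits}
\begin{proof}[Proof of Theorem \ref{thmLW}]
Take the approximate solution of Lemma \ref{lemLW}. Here $\lambda\de+\eps\lambda^2\le C/t_*$ and $\eps t_*\le C\de^{-1}$. So \eqref{E0}, Proposition \ref{propE} and Gronwall's lemma give, under \eqref{apriori},
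\[
\cE(t)^{1/2}\le C\Big(\eta_\de+\de^{3/2}+\de^{-3/2}\sup_{[0,t_*]}\|R\|_3\Big).
\]
The right side is $o(\de)$, which improves \eqref{apriori}. In the regime ZK with $\nu=0$ it is at most $C(\eta_\de+\de^{3/2}+\eps\de^{1/2})$. Thus the solution exists on $[0,t_*]$, and \eqref{errLW} and the rate follow from \eqref{conv} and Lemma \ref{lemLW}.
\end{proof}

\end{document}
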